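\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{Balinski's theorem for Hamiltonian torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a torus and $M$ a compact connected Hamiltonian $T$-manifold of
dimension $2n$. If $M$ is of GKM type, its fixed points and invariant
two-spheres form an $n$-valent graph. We prove that this graph is
$n$-connected, as Balinski's theorem asserts when $M$ is toric. More
generally, for an arbitrary Hamiltonian torus action, the graph of fixed
components cannot be disconnected by deleting components $F_1,\dots,F_m$ with
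$$\sum_i \bigl(\tfrac12 \dim F_i+1\bigr)\le n-1 .$$
This bound is sharp. It follows from an interpolation theorem for equivariant
cohomology, obtained by combining the Thom classes of all the components of
the moment map.
\end{abstract}

\maketitle

\section{Connectivity of fixed point graphs}\label{sec:1}

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension
$2n>0$, on which a torus $T$ acts with moment map $\Phi:M\to\ft^*$. The action
is \emph{of GKM type} if $M^T$ is finite and the weights at each fixed point
are pairwise linearly independent. The orbits of dimension at most one then
fill out finitely many two-spheres, each joining two fixed points. They are
the edges of a simple $n$-valent graph $\Gamma$, which, labeled by the
weights, determines the equivariant cohomology of $M$ \cite{GKM}.

If $M$ is toric, $\Gamma$ is the graph of the $n$-dimensional polytope
$\Phi(M)$. By Balinski's theorem \cite{Ba} it is \emph{$n$-connected}: it has
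more than $n$ vertices, and it stays connected when fewer than $n$ of them are
deleted. The problem we consider is whether this is true for every Hamiltonian
action of GKM type. Balinski's proof passes a hyperplane through the deleted
vertices, and so it needs $n$ dimensions. In general, however, $\Phi$ draws
$\Gamma$ in a space whose dimension may be as small as two. There need not be
an invariant K\"ahler structure to fall back on, either \cite{To}.

Several partial answers are known. Luo \cite{Lu} showed that if the images of
the fixed points under $\Phi$ are in general position, then $\Gamma$ is
$n$-edge-connected and $(\lceil n/2\rceil+1)$-connected. Benedetti and Varbaro
\cite{BeV} extended Balinski's theorem to Gorenstein subspace arrangements,
and their result applies when the cohomology of $M$ is generated in degree
two. For algebraic actions on projective manifolds one can use the
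connectedness of ample intersections, as we recall in Section~\ref{ssec:6.4}.
Recently Goertsches, Konstantis and Zoller \cite{GKZ} treated the deletion of
a single vertex or edge in the setting of abstract GKM graphs, and Holmes
\cite{Ho} proved by Gromov--Witten theory that $\Gamma$ stays connected when
the edges of Chern number greater than $n+1$ are deleted. We answer the
question in general.

\begin{thm}\label{th:1.1}
The graph of a Hamiltonian action of GKM type on a compact connected manifold
of dimension $2n$ is $n$-connected.
\end{thm}

In fact the GKM hypothesis can be dropped. For any Hamiltonian action let $V$
be the set of connected components of $M^T$. A \emph{wall} is a connected
component of $M^K$, for some subtorus $K$ of codimension one, which is not
contained in $M^T$. Let $\Gamma$ be the graph with vertex set $V$ in which two
vertices are adjacent if they lie in a common wall. In the GKM case the walls
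are the two-spheres above, so this is the same graph. For $F\in V$ and
$S\subseteq V$ put
$$w(F)=\tfrac12\dim F+1,\qquad w(S)=\sum_{F\in S}w(F).$$

\begin{thm}\label{th:1.2}
Let a torus act in a Hamiltonian fashion on a compact connected symplectic
manifold of dimension $2n$. If $S\subseteq V$ and $w(S)\le n-1$, then
$\Gamma-S$ is connected. In particular, if $M^T$ is finite, $\Gamma$ is
$n$-connected.
\end{thm}

The proof reduces to the case $\dim T=2$, and there it rests on the solution
of an interpolation problem. Write $R$ for the polynomial ring $H^*_T(\pt)$
and $R_j$ for its forms of degree $j$. All cohomology has real coefficients.
In the GKM case the result is the following.

\begin{thm}\label{th:1.3}
Suppose that $\dim T=2$ and that the action is of GKM type. Let $S$ be a set
of $m$ fixed points, and let $j\ge0$ satisfy
\begin{equation}\label{eq:1.1}
2j\ge n+m-3 .
\end{equation}
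Let $h:S\to R_j$ be a map such that $h(p)-h(q)$ is divisible by the weight of
the edge $pq$ whenever $p,q\in S$ are adjacent. Then $h$ is the restriction
of a class in $H_T^{2j}(M)$.
\end{thm}

\noindent{\bf Remarks:}
\begin{enumerate}
\item By Menger's theorem, Theorem~\ref{th:1.1} says that any two fixed points
are joined by $n$ chains of invariant spheres which meet only at their ends.
Since $\Gamma$ is $n$-valent, this is best possible. The bounds in
Theorems~\ref{th:1.2} and~\ref{th:1.3} are also sharp.
\item For polytopes Holt and Klee \cite{HK} proved a directed refinement, in
which the $n$ paths from the lowest vertex to the highest are monotone. We do
not know whether it holds for Hamiltonian actions.
\end{enumerate}

Here is the idea of the proof. Fix $s\in S$ and a generic $\xi\in\ft$. The
Thom class of $s$ for the Morse function $\Phi^\xi=\langle\Phi,\xi\rangle$
vanishes at the points of $S$ below $s$, and each point above $s$ can be
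killed by one factor of degree two, as in Lagrange interpolation. The value at
$s$ of the resulting class is the product of those members of a fixed list of
linear forms which are negative on $\xi$. We let $\xi$ turn through a full
circle. The ideal generated by all these products can be read off from a
simple polytope having the list as its Gale diagram, and the hard Lefschetz
theorem for that polytope shows that the ideal contains every form above the
middle degree. No Lefschetz property of $M$ is used.

Section~\ref{sec:2} collects what we need about Thom classes and localization.
Section~\ref{sec:3} treats the ideal just described, and Section~\ref{sec:4}
solves the interpolation problem. In Section~\ref{sec:5} we deduce
Theorems~\ref{th:1.1} and~\ref{th:1.2}, and Section~\ref{sec:6} contains
examples.

\section{Thom classes and residues}\label{sec:2}

Fix an invariant compatible almost complex structure. By the \emph{weights at}
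$F\in V$ we mean the weights of the normal bundle $\nu_F$, listed with
multiplicity. We choose signs so that the Hessian of $\Phi^\xi$ is negative on
the weight space of $\alpha$ exactly when $\alpha(\xi)<0$. We write $e(\cdot)$
for equivariant Euler classes, $\pt_F\in H^{\dim F}(F)$ for the class of a
point, and $\doteq$ for equality up to a nonzero real factor.

Every wall $X$ is a compact connected Hamiltonian $T$-manifold. Let $\alpha_X$
be a nonzero linear form vanishing on the Lie algebra of the codimension one
subtorus which fixes $X$. The map $X\mapsto\RR\alpha_X$ is a bijection from
the walls containing $F$ to the lines spanned by the weights at $F$. The
number $k_X$ of weights at $F$ on the line $\RR\alpha_X$ is the complex
codimension of $F$ in $X$.

We will use, for $M$ and for its walls, the injectivity of the map
$H_T^*(M)\to H_T^*(M^T)$ \cite{Ki} and the localization formula \cite{AB,BV}
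$$\int_M f=\sum_{F\in V}\int_F\frac{f|_F}{e(\nu_F)} .$$
We also need Thom classes, in the following form.

\begin{thm}[\cite{Ki}]\label{th:2.1}
Let $\xi\in\ft$, let $C$ be a component of the critical set of $\Phi^\xi$,
with negative normal bundle $\nu^-$, and let $\kappa\in H_T^*(C)$. There is a
class $\tau\in H_T^*(M)$ with $\tau|_C=\kappa\,e(\nu^-)$ which vanishes on
every other critical component $C'$ with $\Phi^\xi(C')\le\Phi^\xi(C)$.
\end{thm}

This expresses the equivariant perfection of the Morse--Bott function
$\Phi^\xi$. The Thom isomorphism gives such a class on a sublevel set just
above $C$, and restriction from $M$ to that set is surjective. For these
classes on GKM graphs, and their construction by interpolation, see \cite{GZ}.

A suitable nonzero multiple $\Omega\in H^2_T(M)$ of the equivariant symplectic
class restricts to $\Phi(p)$ at each fixed point $p$. Thus
$(\Omega-\Phi(F))|_F$ lies in $H^2(F)$, and
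\begin{equation}\label{eq:2.1}
(\Omega-\Phi(F))^{w(F)}\big|_F=0 .
\end{equation}
Using these factors to remove fixed components from a localization sum is a
standard device; see for instance \cite{Ha}. It gives the second half of the
following well-known lemma.

\begin{lem}\label{lem:2.2}
The graph $\Gamma$ is connected, and $w(V)\ge n+1$.
\end{lem}

\begin{proof}
Let $\xi$ be generic. If some weight at $F$ is negative on $\xi$, then the
minimum of $\Phi^\xi$ on the corresponding wall is a neighbor of $F$ at a
lower level. If not, $F$ is a local minimum of $\Phi^\xi$, and there is only
one such component \cite{At}. So every vertex is joined to the minimum. Next,
the product over $V$ of the classes $(\Omega-\Phi(F))^{w(F)}$ vanishes on
$M^T$, and hence is zero. Therefore $[\omega]^{w(V)}=0$.
\end{proof}

\begin{lem}\label{lem:2.3}
It suffices to prove Theorem~\ref{th:1.2} when $\dim T=2$.
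\end{lem}

\begin{proof}
If $\dim T\le1$, then $\Gamma$ is a complete graph. If $\dim T>2$, choose a
two-dimensional subtorus $T'$ on which all weights remain nonzero and
non-proportional weights remain non-proportional. This is possible because
rational planes are dense in the Grassmannian.

Let $H\subseteq T'$ be a subtorus and $C$ a component of $M^H$. Being a
compact Hamiltonian $T$-manifold, $C$ contains some $F\in V$. The normal
bundle of $F$ in $C$ is the sum of the weight bundles whose weights vanish on
$\fh$. If $H=T'$ there are no such weights, so $C=F$. If $H$ is a circle and
$C\neq F$, these weights are exactly the weights at $F$ on one line, so $C$ is
the corresponding wall for $T$. Hence the graph for $T'$ is a subgraph of
$\Gamma$ with the same vertices.
\end{proof}

\emph{From here to the end of Section~\ref{sec:5} we assume that $\dim T=2$.}

\begin{lem}\label{lem:2.4}
Let $F$ and $F'$ be distinct fixed components in a wall $X$, and let $k_X$ be
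the complex codimension of $F$ in $X$. There is a class $\kappa\in H_T^*(X)$
with $\kappa|_F\doteq\alpha_X^{k_X-1}\,\pt_F$ which vanishes on all fixed
components of $X$ other than $F$ and $F'$.
\end{lem}

\begin{proof}
Take $p\in F$ and $q\in F'$, and let $\delta_p,\delta_q\in H_T^*(X)$ be the
classes dual to these points. Let $K$ be the circle which fixes $X$. As $X$ is
connected, $\delta_p-\delta_q$ maps to zero in $H_K^*(X)$. The Gysin sequence
of the circle bundle $ET\times_KX\to ET\times_TX$ therefore gives
$\delta_p-\delta_q=\alpha_X\kappa$ for some $\kappa$. Now
$\delta_p|_F\doteq\alpha_X^{k_X}\pt_F$, and $\alpha_X$ is not a zero divisor in
$H_T^*(X^T)$.
\end{proof}

Next we turn a class $f\in H_T^{2n-4}(M)$ into a flow. For $F\in V$ let
$$\rho_F(f)=\int_F\frac{f|_F}{e(\nu_F)} .$$
This is a rational function on $\ft$, homogeneous of degree $-2$, whose
denominator is a product of weights at $F$. So if $x,y$ are linear coordinates
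on $\ft$, then
$$\rho_F(f)\,(x\,dy-y\,dx)$$
is a rational one-form on the projective line $\PP(\ft\otimes\CC)$. Its poles
are among the points $\alpha_X=0$, where $X$ runs over the walls containing
$F$, and these points are distinct. Let $r_{F,X}(f)$ be its residue at
$\alpha_X=0$.

\begin{lem}\label{lem:2.5}
For every fixed component $F$ and every wall $X$,
\begin{equation}\label{eq:2.2}
\sum_{X'\supset F}r_{F,X'}(f)=0\qquad\text{and}\qquad
\sum_{F'\subset X}r_{F',X}(f)=0 .
\end{equation}
\end{lem}

\begin{proof}
The first identity is the residue theorem. For the second, let $u$ be the
Euler class of the normal bundle of $X$. For $F'\subset X$ let $b_{F'}\in R$
be the restriction of $u$ to a point of $F'$. It is a product of linear forms
not proportional to $\alpha_X$. The class
$\prod_{F'\subset X}(u-b_{F'})^{w(F')}$ vanishes on $X^T$, and so it is zero.
Expanding it, we find $u'\in H_T^*(X)$ with
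$$uu'=b,\qquad b=\prod_{F'\subset X}b_{F'}^{\,w(F')} .$$
The localization formula on $X$ now reads
$$\sum_{F'\subset X}\rho_{F'}(f)=\frac1b\int_X f\,u' .$$
The right-hand side has no pole along $\alpha_X=0$.
\end{proof}

\section{Products over half-planes}\label{sec:3}

We recall the hard Lefschetz theorem for simple polytopes, due to Stanley
\cite{St} in the rational case and to McMullen \cite{Mc} in general. Let
$W\subseteq\RR^N$ be a subspace of dimension $d$, let $a\in\RR^N_{\ge0}$, and
suppose that
$$Q=(a+W)\cap\RR^N_{\ge0}$$
is compact. Suppose also that, for every point of $Q$, the coordinates which
vanish at that point are linearly independent on $W$. Then $Q$ is a simple
polytope of dimension $d$, and each coordinate hyperplane either misses $Q$ or
meets it in a facet. Let $A$ be the quotient of $\RR[x_1,\dots,x_N]$ by the
ideal generated by
\begin{enumerate}
\item[(a)] the linear forms $\sum c_ix_i$ with $c\in W$, and
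\item[(b)] the monomials $\prod_{i\in J}x_i$ for which no point of $Q$ has all
its coordinates in $J$ equal to zero.
\end{enumerate}
The variables which do not correspond to facets vanish by (b), so $A$ is the
usual graded algebra of $Q$.

\begin{thm}[\cite{St,Mc}]\label{th:3.1}
One has $A_j=0$ for $j>d$. If $\ell=\sum a_ix_i$, then multiplication by
$\ell^{\,d-2i}$ is a bijection from $A_i$ to $A_{d-i}$ for $0\le i\le d/2$.
\end{thm}

We apply this to polytopes with at most $d+3$ facets, which are described by
planar Gale diagrams \cite[Chapter~6]{Gr}. Let $v_1,\dots,v_N$ be nonzero
elements of the plane $\ft^*$, repetitions being allowed. If none of them
vanishes on $\xi\in\ft$, put
\begin{equation}\label{eq:3.1}
g_\xi=\prod_{v_i(\xi)<0}v_i\ \in R .
\end{equation}

\begin{prop}\label{prop:3.2}
Suppose that no $v_i$ is a negative multiple of another. Then the ideal
generated by the $g_\xi$ contains $R_j$ for every $j\ge0$ with $2j\ge N-2$.
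\end{prop}

\begin{proof}
Let
$$Q=\Bigl\{a\in\RR^N_{\ge0}\ :\ \sum a_iv_i=0,\ \sum a_i=1\Bigr\} .$$
If $Q$ is empty, some $\xi$ is positive on all the $v_i$, and $g_\xi=1$. So
assume that $Q$ is not empty, and let $W$ be the kernel of the map
$$\RR^N\to\ft^*\oplus\RR,\qquad c\mapsto\sum c_i\,(v_i,1).$$

Let $a\in Q$. The $v_i$ with $a_i>0$ do not lie on an affine line. Indeed,
such a line would pass through the origin, and these $v_i$ would then occur on
both sides of the origin. Hence the vectors $(v_i,1)$ with $a_i>0$ span
$\ft^*\oplus\RR$. It follows that $d=\dim W=N-3$, and that the coordinates
vanishing at $a$ can be prescribed arbitrarily on $W$. So
Theorem~\ref{th:3.1} applies to $Q$.

The quotient of $\RR[x_1,\dots,x_N]$ by the relations (a) is a polynomial ring
$R[z]$, in which $x_i=v_i+z$. In this ring
$$\ell=\sum a_i(v_i+z)=z .$$
A set $J$ occurs in (b) exactly when the origin is not in the convex hull of
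the $v_i$ with $i\notin J$. This means that some $\xi$, which we may take
generic, is positive on all these $v_i$, that is,
$J\supseteq\{i: v_i(\xi)<0\}$. Setting $z=0$, we conclude that
$$A/\ell A=R/(g_\xi:\xi\text{ generic}).$$
By Theorem~\ref{th:3.1} the left-hand side vanishes in degrees
$j>(N-3)/2$.
\end{proof}

\section{Interpolation at fixed components}\label{sec:4}

Let $S\subseteq V$. We call $F\in S$ \emph{extreme} if $\Phi(F)$ is a vertex
of the convex hull of $\{\Phi(F'):F'\in S\}$. Every nonempty $S$ has an
extreme element. Fix one, $F$, and let $k=n-\frac12\dim F$ be the number of
weights at $F$. Let $I$ be the set of all $g\in R$ for which there is a class
$f\in H_T^*(M)$ with
\begin{equation}\label{eq:4.1}
f|_F=g\,\pt_F,\qquad f|_{F'}=0\quad\text{for }F'\in S-\{F\}.
\end{equation}
This is a homogeneous ideal, and if $g$ is homogeneous then $f$ can be taken
homogeneous. Call a wall \emph{open} if it contains a fixed component which is
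not in $S$, and \emph{closed} otherwise. Put
\begin{equation}\label{eq:4.2}
E=\prod_{\substack{X\supset F\\ X\text{ closed}}}\alpha_X^{k_X}
\prod_{\substack{X\supset F\\ X\text{ open}}}\alpha_X^{k_X-1}.
\end{equation}

\begin{thm}\label{th:4.1}
If $j\ge0$ and $2j\ge k+w(S-\{F\})-2$, then $I$ contains every form of degree
$j$ which is divisible by $E$.
\end{thm}

\begin{proof}
Make a list $v_1,\dots,v_N$ consisting of the $k$ weights at $F$ and, for each
$F'\in S$ with $\Phi(F')\ne\Phi(F)$, of $w(F')$ copies of the \emph{auxiliary}
vector $\Phi(F)-\Phi(F')$. By hypothesis
\begin{equation}\label{eq:4.3}
N\le 2j+2 .
\end{equation}
For any $\xi\in\ft$ let
$$\Pi_\xi=\prod_{\substack{F'\in S\\ \Phi^\xi(F')>\Phi^\xi(F)}}
(\Omega-\Phi(F'))^{w(F')} .$$
By \eqref{eq:2.1} this class vanishes on the members of $S$ which lie strictly
above $F$. Its restriction to a point of $F$ is the product of the auxiliary
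vectors which are negative on $\xi$.

\smallskip
\emph{Step 1: generic directions.}
Suppose that no $v_i$ vanishes on $\xi$. Then $F$ is a critical component of
$\Phi^\xi$. Let $\tau$ be the class given by Theorem~\ref{th:2.1} for $C=F$
and $\kappa=\pt_F$. The product $\tau\Pi_\xi$ vanishes on all members of
$S-\{F\}$. Since $\pt_F$ annihilates $H^{>0}(F)$, we have
$(\tau\Pi_\xi)|_F\doteq g_\xi\,\pt_F$, with $g_\xi$ as in \eqref{eq:3.1}. Thus
$g_\xi\in I$.

\smallskip
\emph{Step 2: opposite vectors.}
For a line $L$ through the origin of $\ft^*$, count the members of the list on
each of its two rays, and let $\mu_L$ be the smaller of the two numbers. Since
$F$ is extreme, the auxiliary vectors lie in an open half-plane, so one of the
rays contains none of them. Hence $\mu_L=0$ unless $L=\RR\alpha_X$ for a wall
$X\supset F$. In that case we write $\mu_X$ for $\mu_L$, and we have
$\mu_X\le k_X$. Put
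$$G=\prod_{X\supset F}\alpha_X^{\mu_X}.$$

For every $L$, delete $\mu_L$ vectors from each ray of $L$. The shorter list
has $N-2\deg G$ members, and none is a negative multiple of another. If
$g'_\xi$ denotes the product \eqref{eq:3.1} for the shorter list, then
$g_\xi\doteq G\,g_\xi'$. Every product for the shorter list arises in this
way, since $\xi$ can be perturbed. By \eqref{eq:4.3},
$$2(j-\deg G)\ge(N-2\deg G)-2 .$$
So Step 1 and Proposition~\ref{prop:3.2} give
\begin{equation}\label{eq:4.4}
R_j\cap GR\subseteq I .
\end{equation}
(If $j<\deg G$, the left-hand side is zero.)

\smallskip
\emph{Step 3: directions perpendicular to a wall.}
Call a wall $X\supset F$ \emph{exceptional} if it is open and $\mu_X=k_X$. We
claim that for each exceptional $X$ there is a form
\begin{equation}\label{eq:4.5}
g_X\in I\cap R_j\quad\text{which is divisible by $G/\alpha_X$ but not by
$\alpha_X^{k_X}$.}
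\end{equation}

At least $2k_X$ members of the list lie on the line $\RR\alpha_X$. Take
$\xi\ne0$ with $\alpha_X(\xi)=0$, and choose its sign so that at most half of
the members off this line are negative on $\xi$. By \eqref{eq:4.3}, the number
of members negative on $\xi$ is then at most
$$\tfrac12(N-2k_X)\le j+1-k_X .$$

As $X$ is open, Lemma~\ref{lem:2.4} provides $\kappa\in H_T^*(X)$ with
$\kappa|_F\doteq\alpha_X^{k_X-1}\pt_F$ which vanishes on the other members of
$S$ contained in $X$. The wall $X$ is a critical component of $\Phi^\xi$. Let
$\tau$ be the class given by Theorem~\ref{th:2.1} for $X$ and $\kappa$, and
let $F'\in S-\{F\}$. If $F'$ lies strictly above $F$, then $\Pi_\xi$ vanishes
on it. If $F'\subset X$, then $\tau$ vanishes on it because $\kappa$ does. In
the remaining case $F'$ lies in another critical component, not above $X$, and
again $\tau$ vanishes on it. Restricting $\tau\Pi_\xi$ to $F$, we obtain
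$$\alpha_X^{k_X-1}\prod_{v_i(\xi)<0}v_i\ \in I .$$
This form has degree at most $j$ and is not divisible by $\alpha_X^{k_X}$. It
is divisible by $G/\alpha_X$, because on every other line one whole ray is
negative on $\xi$. Multiplying it by a power of a linear form not proportional
to $\alpha_X$, we get \eqref{eq:4.5}.

\smallskip
\emph{Step 4: conclusion.}
Let $G'$ be $G$ divided by the product of the $\alpha_X$ over the exceptional
walls. Comparing exponents with \eqref{eq:4.2}, we see that $G'$ divides $E$.
Let $g\in R_j$ be divisible by $E$, and hence by $G'$. By \eqref{eq:4.5}, the
form $g_X/G'$ is not identically zero on the line $\alpha_X=0$, but it
vanishes on the line $\alpha_Y=0$ for every other exceptional wall $Y$. So
there are real numbers $c_X$ such that
$$\frac{1}{G'}\Bigl(g-\sum_{X\text{ exceptional}}c_X\,g_X\Bigr)$$
vanishes on all of these lines. Then $g-\sum c_Xg_X$ is divisible by $G$, and
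it lies in $I$ by \eqref{eq:4.4}. Hence $g\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1.3}]
We use induction on $m$, the case $m=0$ being trivial. Let $s\in S$ be
extreme. By induction some $f\in H_T^{2j}(M)$ agrees with $h$ on $S-\{s\}$.
The values of an equivariant class at the two ends of an edge are congruent
modulo the weight of that edge. So $h(s)-f|_s$ is divisible by the weight of
every edge joining $s$ to another point of $S$. These weights are pairwise
independent, and up to a scalar their product is the form $E$ of
\eqref{eq:4.2}. Here $k=n$ and $w(S-\{s\})=m-1$, so \eqref{eq:1.1} is the
hypothesis of Theorem~\ref{th:4.1}. That theorem gives a class which equals
$h(s)-f|_s$ at $s$ and vanishes on $S-\{s\}$. Add it to $f$.
\end{proof}

\section{Separating sets}\label{sec:5}

We now show that a separating set obstructs interpolation in degree $2n-4$.
For $F\in V$ let $P_F=\prod_{X\supset F}\alpha_X^{k_X}$. Up to a scalar, this
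is the product of the weights at $F$.

\begin{lem}\label{lem:5.1}
Let $F\in S\subseteq V$, and let $U$ be the vertex set of a connected
component of $\Gamma-S$. Let $X$ and $Y$ be walls containing $F$, such that
$X$ contains a member of $U$ and $Y$ does not. Then no class
$f\in H_T^{2n-4}(M)$ satisfies \eqref{eq:4.1} with
$g=P_F/(\alpha_X\alpha_Y)$.
\end{lem}

\begin{proof}
Suppose that $f$ is such a class. Then
$\rho_F(f)\doteq1/(\alpha_X\alpha_Y)$. So $r_{F,X}(f)\neq0$, and
$r_{F,Z}(f)=0$ for $Z\ne X,Y$. At the other members of $S$ all residues
vanish.

Let $\mathcal W$ be the set of walls which contain a member of $U$. A fixed
component lying in such a wall belongs to $U$ or to $S$. Summing the second
identity of \eqref{eq:2.2} over $\mathcal W$, and noting that
$X\in\mathcal W$ and $Y\notin\mathcal W$, we get
$$0=\sum_{Z\in\mathcal W}\ \sum_{F'\subset Z}r_{F',Z}(f)
=r_{F,X}(f)+\sum_{F'\in U}\ \sum_{Z\supset F'}r_{F',Z}(f).$$
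The last double sum vanishes by the first identity of \eqref{eq:2.2}. Hence
$r_{F,X}(f)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:1.1} and~\ref{th:1.2}]
By Lemma~\ref{lem:2.3} we may assume that $\dim T=2$. Suppose that
$w(S)\le n-1$ and that $\Gamma-S$, which is nonempty by Lemma~\ref{lem:2.2},
is disconnected. Take $S$ minimal with these properties. It is nonempty,
because $\Gamma$ is connected. Let $F\in S$ be extreme.

By minimality, putting $F$ back makes the graph connected, so $F$ has a
neighbor in every component of $\Gamma-S$. Let $U$ and $U'$ be two of these
components. Choose walls $X$ and $Y$ through $F$ which contain a member of $U$
and a member of $U'$ respectively. Then $Y$ contains no member of $U$. In
particular $X\neq Y$, so the number $k$ of weights at $F$ is at least two.

Both walls are open, so the form $g=P_F/(\alpha_X\alpha_Y)$ is divisible by
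$E$. Its degree is $j=k-2$. Since $w(F)=n-k+1$, we have
$w(S-\{F\})\le k-2$, and therefore
$$k+w(S-\{F\})-2\le 2k-4=2j .$$
By Theorem~\ref{th:4.1} there is a class $f$ satisfying \eqref{eq:4.1}, of
degree $2j+\dim F=2n-4$. This contradicts Lemma~\ref{lem:5.1}.

If $M^T$ is finite, then $w(S)=|S|$, and $\Gamma$ has at least $n+1$ vertices
by Lemma~\ref{lem:2.2}. So $\Gamma$ is $n$-connected. This includes
Theorem~\ref{th:1.1}.
\end{proof}

\section{Examples}\label{sec:6}

The first three examples show that the hypotheses cannot be weakened. The last
compares the proof with the situation in algebraic geometry.

\subsection{Fixed components of positive dimension}

Write $n=a+b$ with $a,b\ge1$, and let $M=\CC\PP^1\times\CC\PP^{n-1}$. Let one
circle rotate the first factor, and let a second circle act on the second
factor with fixed set $\CC\PP^{a-1}\sqcup\CC\PP^{b-1}$. Then $\Gamma$ is a
cycle of length four. Two opposite vertices form a separating set with
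$w(S)=a+b=n$. So the bound in Theorem~\ref{th:1.2} is sharp, however $n$ is
divided between the two components.

\subsection{The neighbors of a vertex}

Consider any action of GKM type with $\dim T=2$ whose graph is not complete.
Let $S$ be the set of the $n$ neighbors of a vertex $p$. Some $s\in S$ has a
neighbor $q\notin S\cup\{p\}$. Let $X$ and $Y$ be the edges $sp$ and $sq$, and
define $h:S\to R_{n-2}$ by
$$h(s)=\frac{P_s}{\alpha_X\alpha_Y},\qquad h(s')=0\quad\text{for }s'\ne s .$$
This map satisfies the divisibility conditions of Theorem~\ref{th:1.3}. By
Lemma~\ref{lem:5.1}, with $U=\{p\}$, it is not the restriction of a class on
$M$. Here $2j=n+m-4$, so the constant in \eqref{eq:1.1} cannot be improved.

\subsection{An almost complex manifold}

Let $S^1\times T^2$ act on $S^2\times S^6$, where $T^2$ is a maximal torus of
$G_2$. The action preserves an almost complex structure, the odd cohomology
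vanishes, and the weights at the four fixed points are pairwise independent.
The graph is a cycle of length four in which two opposite edges are tripled.
It is $4$-valent, but it is disconnected by the deletion of two vertices, or
of two edges. So the moment map is needed in Theorem~\ref{th:1.1}.

\subsection{Projective manifolds}\label{ssec:6.4}

Suppose that $M$ is projective and that the action is algebraic and of GKM
type. A high power of an ample equivariant line bundle has, for each fixed
point $s$, an eigensection $\sigma_s$ which vanishes at all the fixed points
except $s$. If $|S|\le n-1$, the common zero set of the $\sigma_s$, $s\in S$,
is connected, by the connectedness theorem for intersections of ample
divisors. It is also invariant, so its fixed points, which are the vertices of
$\Gamma-S$, are linked by chains of invariant curves inside it. This gives
Theorem~\ref{th:1.1} for such $M$.

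On a general Hamiltonian manifold these sections are not available. What
remains of $\sigma_s$ is the class $\Omega-\Phi(s)$ of its divisor, and
Theorem~\ref{th:4.1} takes the place of the connectedness theorem.

\end{document}
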